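\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\TGr}{TGr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inw}{in}
\DeclareMathOperator{\len}{len}

\title{Toroidal moduli of weighted hyperplane arrangements}
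\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $3\le d\le n-3$, we determine the largest total weight up to which the normalized main component of Alexeev's moduli space of $n$ weighted hyperplanes in $\PP^{d-1}$ is toroidal. There is no restriction on the weight in four exceptional cases. Otherwise the bound is $d+\frac32$ if $n=d+3$ and $d+1$ if $n>d+3$, and log canonicity fails arbitrarily close to it. As an application we obtain, for every $n\ge 6$, an $S_n$-equivariant toroidal compactification of the moduli space of $n$ distinct points in $\PP^2$ with at most $n/3$ on a line. We also give a combinatorial criterion for the smoothness of an initial degeneration of any Grassmannian.
\end{abstract}

\section{Introduction}

Let $X_0(d,n)$ be the moduli space of $n$ hyperplanes in general position in $\PP^{d-1}$. It is the quotient of the open cell $\Gr_0(d,n)$ of the Grassmannian by the diagonal torus $H\subset\PGL(n)$, and it is compactified by the normalization $X(d,n)$ of Kapranov's Chow quotient \cite{Kap}. For $d=2$ this is $\overline M_{0,n}$. The boundary of $X(3,n)$ is toroidal for $n=6,7,8$ by theorems of Luxton \cite{Lux}, Corey \cite{Cor}, and Corey and Luber \cite{CL}, the last two proved with a computer. This list is short for a reason: Keel and Tevelev show that the boundary is not log canonical when $d=3$, $n\ge9$ or $d=4$, $n\geq 8$ \cite{KT}.

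The Chow quotient belongs to a family of modular compactifications. A \emph{weight} is a vector $b\in\QQ^n$ with $0<b_i\le1$ and $|b|:=\sum b_i>d$. Let $U_b$ be the moduli space of arrangements for which $(\PP^{d-1},\sum b_iH_i)$ is log canonical. Alexeev compactifies $U_b$ by stable pairs \cite{Ale}. Write $X_b$ for the normalization of the closure of $U_b$ in his space, and $B_b=X_b\setminus U_b$. The weight $\one=(1,\ldots,1)$ gives $X(d,n)$, and $d=2$ gives Hassett's smooth spaces \cite{Has}. Our aim is to find out how much weight an arrangement can carry before $(X_b,B_b)$ ceases to be toroidal.

\begin{theorem}\label{thm:main}
For $3\le d\le n-3$, set
\[
\tau(d,n)=\begin{cases}
n & \text{if } (d,n)=(3,6),\ (3,7),\ (4,7) \text{ or } (5,8),\\
d+\frac32 & \text{if } n=d+3\ge 9,\\
d+1 & \text{otherwise.}
\end{cases}
\]
\begin{enumerate}
\item If $|b|\le\tau(d,n)$, then $(X_b,B_b)$ is toroidal.
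\item If $\tau(d,n)<n$ and $\epsilon>0$, then there is a weight $b$ with $|b|<\tau(d,n)+\epsilon$ such that $(X_b,B_b)$ is not log canonical.
\end{enumerate}
\end{theorem}

\noindent In the range of (1), $X_b$ is therefore Cohen--Macaulay with rational singularities. The local toric models are explicit; see Construction~\ref{con:linked}. Earlier descriptions of $X_b$ for $d\ge3$ concern particular weights: those for which $X_b$ is a GIT quotient \cite{Ale}, the toric weights $(1^d,\epsilon^{n-d})$ and a wall crossing next to them \cite{GS}, and seven or eight lines of weight $\frac12$, which govern Campedelli and Persson surfaces \cite{AP,FNWZ}. Part (1) covers up to $2d+2$ hyperplanes of weight $\frac12$ in every dimension. The theorem does not decide each individual weight above the threshold.

By Gale duality, the case $n=d+3$ is a statement about points in the plane.

\begin{corollary}\label{cor:points}
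For $n\ge6$, the moduli space of $n$ distinct ordered points of $\PP^2$, with at most $n/3$ on any line, has an $S_n$-equivariant projective toroidal compactification. It is $X_b$ for $d=n-3$ and $b_i=1-\frac{3}{2n}$.
\end{corollary}

\noindent This open set equals $X_0(3,n)$ exactly when $n\le8$, so the three cases above are the first members of an infinite series. The smooth compactifications of Gallardo and Routis \cite{GR}, by comparison, single out a frame among the points.

We study a degenerating arrangement, that is, a point $F$ of $\Gr_0(d,n)$ over $K=\kk(\!(t)\!)$, through lattices in $F$. The weight selects the lattices whose matroid polytope meets a \emph{window} $W_b$ in the hypersimplex $\Delta(d,n)$. These give a chart of $X_b$ that is a linked Grassmannian, in the spirit of Faltings \cite{Fal} and Osserman \cite{Oss}, over a toric base. It is a weighted counterpart of Lafforgue's construction \cite{Laf}. The bound $d+1$ comes from the following fact.

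\begin{theorem}\label{thm:apartment}
If $|b|\le d+1$, then the lattices selected by $W_b$ are all diagonal in one basis of $F$.
\end{theorem}

The remaining cases rest on a vanishing theorem, which also applies to initial degenerations. A point $w$ of the tropical Grassmannian $\TGr_0(d,n)$ induces a matroid subdivision $\Delta_w$. Corey \cite[Theorem~1.1]{Cor} constructs a closed immersion $\psi_w$ of $\inw_w\Gr_0(d,n)$ into the limit $\Gr_w$ of the thin Schubert cells of $\Delta_w$. Write $\rho_P$ for the rank function of a cell $P$, and $a(\eta)=\sum_{i\in\eta}a_i$.

\begin{theorem}\label{thm:initial}
Let $w\in\TGr_0(d,n)$. Suppose there is an $a\in\Delta(d,n)$ such that $a(\eta)<\rho_P(\eta)+1$ for all $\eta\subset[n]$ and all interior cells $P$ of $\Delta_w$. Then $\inw_w\Gr_0(d,n)$ is smooth, and $\psi_w$ maps it isomorphically onto a union of connected components of $\Gr_w$.
\end{theorem}

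\noindent For $d=2,3$, the point $a=\frac dn\one$ works for every $w$ when $\frac12+\frac1d+\frac1{n-d}>1$, because a parallel class of an interior cell has at most $n-d$ elements. This recovers the smoothness theorems of \cite{Cor,CL} without a computer. The inequality is that of the root systems $D_n,E_6,E_7,E_8$, whose role was suggested in \cite{KT}. Keel and Tevelev, building on \cite{Laf}, also proposed attacking these cases by a cohomological criterion \cite[Section~2]{KT}.

Section~\ref{sec:linked} constructs the charts, and Section~\ref{sec:tight} treats $|b|\le d+1$. The vanishing theorem is proved in Section~\ref{sec:vanishing} and applied in Section~\ref{sec:smooth}. Section~\ref{sec:higher} shows that the bounds are sharp.

\subsection*{Conventions}
The field $\kk$ is algebraically closed of characteristic $0$. With $X_b$ defined as in Section~\ref{sec:windows}, the proofs in Sections~\ref{sec:linked} and~\ref{sec:tight} work in any characteristic. A pair $(X,B)$ is \emph{toroidal} if, locally, $X$ has a smooth morphism to a toric variety under which $B$ is the preimage of the toric boundary. We set $[n]=\{1,\ldots,n\}$, $\Delta=\Delta(d,n)$, $N=d(n-d)$ and $R=\kk[[t]]$. The indicator vector of $\eta\subset[n]$ is $e_\eta$, and $\eta^c=[n]\setminus\eta$.

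\section{Preliminaries}

\subsection{Windows and limit quotients}\label{sec:windows}
For $V\in\Gr(d,n)$, let $f_1,\ldots,f_n$ be the coordinate functions on $V$, let $\rho$ be the rank function of their matroid, and let $Q_V\subset\Delta$ be its polytope. Set $V_\eta=\bigcap_{i\in\eta}\ker f_i$, and let $V^\perp\subset\kk^n$ be the space of linear relations among the $f_i$. A flat is \emph{cyclic} if it is a union of circuits.

A rational point $a\in\Delta$ is \emph{generic} if $a(\eta)\notin\ZZ$ for all $\eta\ne\emptyset,[n]$. Then $H$ acts freely on $\{V\mid a\in Q_V\}$, and the quotient $Y_a$ is a smooth projective GIT quotient. There are finitely many of these. An \emph{upper window} is a set
\[
W_b=\{x\in\Delta\mid 0<x_i<b_i\},
\]
and a \emph{lower window} is a set $\one-W_b\subset\Delta$ with $W_b\subset\Delta(n-d,n)$. For a window $W$, let $X_W$ be the normalization of the closure of $X_0(d,n)$ in the product of the $Y_a$ with $a\in W$. It contains the open set $U_W=\{V\mid W\subset Q_V\}/H$, with complement $B_W$. The map $V\mapsto V^\perp$ identifies the pairs attached to $W$ and $\one-W$.

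We have $U_{W_b}=U_b$. Alexeev's space parameterizes stable toric varieties over the weighted Grassmannian \cite{Ale}, so $X_b$ is the normalized Chow quotient of the latter. Its generic GIT quotients are the $Y_a$ with $a\in W_b$. Normalized Chow and limit quotients by a torus agree \cite[Section~2]{BHK}, hence $X_b=X_{W_b}$. We use only this description of $X_b$.

\subsection{Lattices and matroid subdivisions}
Fix $F\in\Gr_0(d,n)(K)$, and let $w$ be the valuation of its Pl\"ucker vector. We recall some facts from \cite{Spe} and \cite[Chapter~4]{MS}. For $u\in\RR^n/\RR\one$, the points $e_\beta$ that maximize $u(\beta)-w_\beta$ are the vertices of a cell $P_u$ of $\Delta_w$, with matroid $M_u$ and rank function $\rho_u$. A cell is \emph{interior} if it meets the interior $\Delta^\circ$, that is, if its matroid has no loops or coloops. A \emph{wall} is an interior cell of codimension one.

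For an interior cell $P$, the set $P^*=\{u\mid P\subset P_u\}$ is a polytope. Its vertices $u_Q$ are integral and correspond to the maximal cells $Q\supset P$. Its edges correspond to the walls containing $P$. If $Q,Q'$ share a wall on which $x(\eta)$ attains its maximum over $Q$, then $u_{Q'}-u_Q=\ell e_\eta$ for an integer $\ell>0$.

For $u\in\ZZ^n$, set $E_u=\bigoplus t^{u_i}R$ and $L_u=F\cap E_u$. The subspace $F_u=L_u/tL_u$ of $E_u/tE_u=\kk^n$ realizes $M_u$. Let $\delta_\eta(s)$ be the diagonal matrix with entries $s$ on $\eta$ and $1$ elsewhere. If $v=u+e_\eta$, then $tL_u\subset L_v\subset L_u$. The second inclusion induces $\delta_\eta(0):F_v\to F_u$, whose image is $(F_u)_\eta$. Hence
\begin{equation}\label{eq:minors}
M_u/\eta=M_v|\eta^c\qquad\text{and}\qquad M_u|\eta=M_v/\eta^c,
\end{equation}
and $P_u\cap P_v$ is the face of $P_u$ that maximizes $x(\eta)$.

Let $\Gamma_W$ be the finite set of $u\in\ZZ^n/\ZZ\one$ such that $P_u$ meets $W$, and let $\Gamma=\Gamma_{\Delta^\circ}$. Distinct classes are \emph{adjacent} if they differ by some $e_\eta$. By \eqref{eq:minors}, the neighbors in $\Gamma$ of $u\in\Gamma$ are the $u+e_\eta$ with $\eta\neq\emptyset,[n]$ a cyclic flat of $M_u$. Two of these are adjacent exactly when their flats are nested.

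\subsection{Tangent lattices}
The tangent space of $\Gr(d,n)$ at $V$ is $T=\Hom(V,\kk^n/V)$. Let $J_\eta$ be the image of $\kk^{\eta^c}$ in $\kk^n/V$. Define $T(\eta,g)=T$ for $g\ge1$, and
\[
T(\eta,0)=\{\varphi\mid\varphi(V_\eta)\subset J_\eta\},\qquad
T(\eta,-1)=\{\varphi\mid\varphi(V_\eta)=0,\ \varphi(V)\subset J_\eta\}.
\]
The annihilator of $T(\eta,0)$ in $V\otimes V^\perp$ is $\nn_\eta=V_\eta\otimes(V^\perp\cap\kk^\eta)$.

The lattice $\Lambda_u=\Hom_R(L_u,E_u/L_u)$ in $\Hom_K(F,K^n/F)$ depends only on the class of $u$, and $\Lambda_u/t\Lambda_u$ is the tangent space at $F_u$. A basis $\beta$ of $M_u$ gives the chart of subspaces $x_j=\sum_{i\in\beta}z_{ji}x_i$, $j\notin\beta$. In this chart,
\begin{equation}\label{eq:diagonal}
\Lambda_u=\bigoplus_{j\notin\beta,\ i\in\beta}t^{u_j-u_i}R.
\end{equation}
Let $v=u+e_\eta$, and take $\beta$ to be a common basis of $M_u$ and $M_v$. We find that $t\Lambda_u\subset\Lambda_v$, that $t\Lambda_v\subset\Lambda_u$, and that
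\begin{equation}\label{eq:images}
\Lambda_u\cap\Lambda_v\ \text{ and }\ t\Lambda_v\ \text{ have images }\ T(\eta,0)\ \text{ and }\ T(\eta,-1)\ \text{ in }\ \Lambda_u/t\Lambda_u.
\end{equation}

\section{Linked Grassmannians}\label{sec:linked}

In this section we reduce toroidality to a bound on a tangent space. Every closed point of $X_W$ is the limit of some $F\in\Gr_0(d,n)(K)$, which we fix. Let $\cG$ be the graph whose vertices are the maximal cells of $\Delta_w$ that meet $W$, and whose edges are the walls that meet $W$. It is connected, since $W$ is open and convex. An oriented edge $e=(Q,Q')$ determines the set $\eta_e$ with $u_{Q'}-u_Q\in\ZZ_{>0}\,e_{\eta_e}$. Reversing $e$ replaces $\eta_e$ by its complement. Write $F_Q=F_{u_Q}$ and $\Lambda_Q=\Lambda_{u_Q}$.

\begin{construction}\label{con:linked}
Consider the tuples $y=(y_Q)$ in $\ZZ^n/\ZZ\one$ such that, for each edge, $y_{Q'}-y_Q=\ell_e(y)e_{\eta_e}$ with $\ell_e(y)\in\ZZ$. They are the cocharacters of a subtorus $G\subset\prod_QH$ containing the diagonal $H$. The inequalities $\ell_e\ge0$ define a cone of cocharacters of $G/H$. This cone is pointed because $\cG$ is connected, and it contains $(u_Q)$ in its interior. Let $A$ be its affine toric variety, $0\in A$ the fixed point, and $t_e$ the function on $A$ given by $\ell_e$.

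Set $\Gr^Q=\{V\mid Q\cap W\subset Q_V\}$. Define $\Omega\subset A\times\prod_Q\Gr^Q$ by the conditions
\[
\delta_{\eta_e}(t_e)\,V_{Q'}\subset V_Q\qquad\text{for every oriented edge } e=(Q,Q').
\]
The torus $G$ acts by $g\cdot(\alpha,V_Q)=(g\alpha,g_Q^{-1}V_Q)$. Over the dense torus of $A$, the scheme $\Omega$ is a $G$-torsor over $U_W$, of dimension $\dim A+N$. We call the closure of this part the main component. It contains the $R$-point with $t_e=t^{\ell_e((u_Q))}$ and $V_Q=t^{-u_Q}L_{u_Q}$, whose closed point is $o=(0,(F_Q))$. Let $\Omega_0$ be the fiber of $\Omega$ over $0$.
\end{construction}

Fix an edge $e$ and a basis of its wall, and let $z,z'$ be the coordinates of $V_Q,V_{Q'}$ in the resulting chart. With $\eta=\eta_e$, the conditions for the two orientations of $e$ read
\begin{equation}\label{eq:link}
z_{ji}=t_ez'_{ji}\ \ (j\in\eta,\ i\notin\eta),\qquad
z'_{ji}=t_ez_{ji}\ \ (j\notin\eta,\ i\in\eta),\qquad
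z_{ji}=z'_{ji}\ \ \text{otherwise}.
\end{equation}

\begin{lemma}\label{lem:chart}
If $\Omega$ is normal at $o$, then a neighborhood of $o$ is a $G$-torsor over an open neighborhood of the limit of $F$ in $X_W$. The preimage of $B_W$ is the zero set of $\prod t_e$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the open set of normal points of $\Omega$ on the main component. Since $\prod\Gr^Q$ is a $\prod H$-torsor, $\Omega'$ is a $G$-torsor over a normal variety $\Omega'/G$. For generic $a\in Q\cap W$, the subspace $V_Q$ defines a point of $Y_a$. This gives a birational morphism $\Omega'/G\to X_W$ that sends $o$ to the limit of $F$.

We claim that the fiber through $o$ is finite. Its points have the form $(\alpha,(h_QF_Q))$ with $h_Q\in H$. Adjacent cells have different matroids, so every $t_e$ vanishes and $\alpha=0$. The linking conditions then say that $h_Q^{-1}h_{Q'}$ fixes $(F_Q)_{\eta_e}\oplus(F_{Q'})_{\eta_e^c}$. The polytope of this subspace is the wall, so its stabilizer in $H$ is $\delta_{\eta_e}(\mathbb G_m)$. The tuples $(h_Q)$ with this property form finitely many cosets of $G$, which proves the claim. By Zariski's main theorem, the morphism is an open immersion near $o$.

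A point with all $t_e\ne0$ maps to $U_W$. Conversely, over $U_W$ all the $V_Q$ have the same connected matroid. There $t_e=0$ would give $\rho(\eta_e^c)\le d-\rho(\eta_e)$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\dim T_o\Omega_0\le N$, then $(X_W,B_W)$ is toroidal at the limit of $F$, with local model $A$.
\end{proposition}

\begin{proof}
The completed local ring of $A\times\mathbb A^N$ at the origin surjects onto $\widehat\cO_{\Omega,o}$ over $A$. The first ring is a domain, because $A$ is normal. The second has dimension at least $\dim A+N$, because $o$ lies on the main component. So they are isomorphic, and $\Omega\to A$ is smooth at $o$. Now apply Lemma~\ref{lem:chart}, and choose a local section of the torsor through $o$. This section is transverse to the orbit $G\cdot o\subset\Omega_0$, so it too is smooth over $A$ at $o$.
\end{proof}

\section{Tight subspaces and lattices}\label{sec:tight}

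Fix a weight $b$, and let $W=W_b$. We call a subspace $S\subset V$ \emph{tight} if
\[
b(\{i\mid f_i|_S=0,\ f_i|_{S'}\ne0\})>\dim S'/S\qquad\text{whenever } S\subsetneq S'\subset V.
\]
It suffices to test $S'=V_\zeta$ for flats $\zeta$. A tight subspace has the form $V_\eta$ for a flat $\eta$, and $\eta$ is cyclic because $b_i\le1$.

\begin{lemma}\label{lem:faces}
Suppose $V$ has no loops. Then $Q_V$ meets $W$ if and only if $0$ is tight. In that case, if $\eta$ is a flat and $V_\eta$ is tight, then the face of $Q_V$ that maximizes $x(\eta)$ meets $W$.
\end{lemma}

\begin{proof}
If $a\in Q_V\cap W$, then $b(\zeta^c)>a(\zeta^c)\ge d-\rho(\zeta)$ for every proper flat $\zeta$, so $0$ is tight.

For the rest, recall that a vector $y\ge0$ dominates a point of the polytope of a rank $r$ matroid if and only if $y(\zeta^c)\ge r-\rho(\zeta)$ for all flats $\zeta$ \cite[Chapter~44]{Sch}. When $V_\eta$ and $0$ are tight, these inequalities hold for $y=(1-\epsilon)b$ on $M|\eta$ and on $M/\eta$, where $M$ is the matroid of $V$. So the face contains a point with all $x_i<b_i$. The face has no loops, so a nearby point of it lies in $W$. The case $\eta=\emptyset$ shows that $Q_V$ meets $W$.
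\end{proof}

For an $R$-lattice $L\subset F$, define $\nu_i(L)$ by $f_i(L)=t^{\nu_i(L)}R$. Choose a function $\len$ on lattices such that $\len L'-\len L$ is the length of $L'/L$ when $L\subset L'$. Set
\[
\Phi(L)=-\sum b_i\nu_i(L)-\len L,
\]
and call $L$ \emph{tight} if $\Phi(L')>\Phi(L)$ for all $L'\supsetneq L$. This property is invariant under scaling.

\begin{lemma}\label{lem:lattices}
The tight lattices are the $L_u$ with $u\in\Gamma_W$, and they are closed under intersection. Let $u\in\Gamma_W$, and let $\eta$ be a flat of $M_u$. Then $u+e_\eta\in\Gamma_W$ if and only if $(F_u)_\eta$ is tight, and in this case $P_u\cap P_{u+e_\eta}$ meets $W$.
\end{lemma}

\begin{proof}
Let $a\in P_u\cap W$ and $L'\supsetneq L_u$. The integers $m_i=u_i-\nu_i(L')$ are nonnegative and not all zero. The length of $L'/L_u$ is at most $m(\beta)$ for each basis $\beta$ of $M_u$, hence at most $\sum a_im_i<\sum b_im_i$. So $L_u$ is tight.

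Conversely, let $L$ be tight and $u=\nu(L)$. Then $L\subset L_u$ and $\nu(L_u)=u$, so $L=L_u$ and $M_u$ has no loops. If $S\subset S'\subset F_u$ have preimages $L_1\subset L_2$ in $L_u$, then
\[
\Phi(L_2)-\Phi(L_1)=b(\{i\mid f_i|_S=0,\ f_i|_{S'}\ne0\})-\dim S'/S.
\]
Thus a tight lattice between $tL_u$ and $L_u$ has tight image in $F_u$. In particular $0$ is tight. Lemma~\ref{lem:faces} now gives $u\in\Gamma_W$, as well as the statements about $\eta$.

Finally, $\Phi$ is submodular, since $\nu(L+L')=\min(\nu(L),\nu(L'))$ and $\nu(L\cap L')\ge\max(\nu(L),\nu(L'))$. So for tight $L$ we have $\Phi(L')\ge\Phi(L'\cap L)$, with equality only if $L'\subset L$. Applying this twice shows that the intersection of two tight lattices is tight.
\end{proof}

For the rest of this section, assume that $|b|\le d+1$.

\begin{proposition}\label{prop:coordinate}
Let $\mathcal S$ be a family of tight subspaces of $V$ that contains $0$ and $V$ and is closed under intersection. Then all members of $\mathcal S$ are coordinate subspaces for one basis of $V$.
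\end{proposition}

\begin{proof}
For each $S\in\mathcal S$, choose vectors of $S$ that lift a basis of $S$ modulo the sum of the smaller members. Denote all these vectors by $p_j$, and let $\sigma_S$ index those chosen for members contained in $S$. Then $\sigma_S$ spans $S$, and $\sigma_{S\cap S'}=\sigma_S\cap\sigma_{S'}$. We must show that $\sigma_V$ is independent.

Suppose not, and let $S_0$ be a minimal member with $\sigma_{S_0}$ dependent. Choose members $S_1,\ldots,S_m\subsetneq S_0$, with $m$ minimal, such that the union $\sigma$ of the sets $\sigma_r=\sigma_{S_r}$ is dependent. Each $\sigma_r$ is a basis of $S_r$, and the formula for $\dim(S_1+S_2)$ shows that $m\ge3$. For $s\geq 1$, let $n_s$ be the number of indices lying in exactly $s$ of the $\sigma_r$. Call an index \emph{private} if it lies in only one.

Let $Z$ be the space of linear relations on $\sigma$, and $q=\dim Z\ge1$. By minimality of $m$, a nonzero relation involves a private index of every $\sigma_r$. So keeping only the terms private to $\sigma_r$ defines an injection $Z\to S_r$, with image $Z_r$. Define a flag
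\[
V=C_0\supset C_1\supset\cdots\supset C_m
\]
as follows. For $s\ge1$, let $C_s$ be spanned by the $p_j$ with $j$ in at least $s$ of the $\sigma_r$, except that we enlarge $C_2$ by adding $Z_1+\cdots+Z_m$.

A linear form that is nonzero on $C_s$ vanishes on at most $m-s$ of the $S_r$. This needs an argument only for $s=2$. If the form kills all non-private $p_j$ but not $Z_r$, then evaluating it on a relation shows that it is nonzero on a second $Z_{r'}$.

Next, set $h_s=\sum_r\dim\,(S_r+C_s)/S_r$. We claim that
\[
h_s=\sum_{s'\ge\max(s,1)}(m-s')n_{s'}+\epsilon_s,
\]
where $\epsilon_0=m(d-|\sigma|)$, $\epsilon_1=-mq$, $\epsilon_2=m(m-2)q$, and $\epsilon_s=0$ for $s\ge3$. The cases $s=0,1$ follow from $\dim C_0=d$ and $\dim C_1=|\sigma|-q$. The union of $\sigma_r$ with the non-private indices is independent, which gives the cases $s\ge3$. Modulo the span of this union, $C_2$ is the quotient of $\bigoplus_{r'\ne r}Z_{r'}$ by the diagonal $Z$. This gives the case $s=2$.

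For $0\le s<m$, let $y_s$ be the total weight of the $f_i$ that vanish on $C_{s+1}$ but not on $C_s$. Apply tightness to $S_r\subset S_r+C_s$ and sum over $r$. This yields
\[
\sum_{s\le s'<m}(m-s')y_{s'}\ge h_s,
\]
with strict inequality for $s=0$. Multiply these inequalities by $\gamma_0=\frac1m$ and $\gamma_s=\frac1{m-s}-\frac1{m-s+1}$ for $1\le s<m$, and add. Since $\gamma_0+\cdots+\gamma_s=\frac1{m-s}$, we obtain
\[
\sum_{s<m}y_s>(|\sigma|-n_m)+(d-|\sigma|)-\frac q{m-1}+\frac{mq}{m-1}=d+q-n_m.
\]
The forms that are nonzero on $C_m$ have weight at least $\dim C_m=n_m$, because $0$ is tight. Hence $|b|>d+q\ge d+1$, a contradiction.
\end{proof}

For a tight lattice $L$, let $L^-$ be the sum of the tight lattices properly contained in $L$. It contains $tL$.

\begin{proposition}\label{prop:count}
The sum of $\dim L/L^-$ over the homothety classes of tight lattices equals $d$.
\end{proposition}

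\begin{proof}
For tight lattices $L_1,\ldots,L_r$, set
\[
\chi=\sum_{\emptyset\ne I\subset[r]}(-1)^{|I|-1}\len\bigcap_{i\in I}L_i.
\]
Deleting a lattice contained in another does not change $\chi$. So $\chi$ depends only on the lower set that the $L_i$ generate in the poset of tight lattices.

Fix a tight $L_0$. Each class has exactly one member contained in $L_0$ but not in $tL_0$. Add these members one at a time, in an order refining inclusion, to the lower set generated by $tL_0$. In total $\chi$ increases by $\len L_0-\len tL_0=d$.

When $L$ is added, the increase is $\len L-\chi(\mathcal J)$, where $\mathcal J$ consists of the tight lattices properly contained in $L$. If $L'$ is maximal in $\mathcal J$, then $t^{-1}L'\cap L$ is tight and larger than $L'$. It therefore equals $L$, so $tL\subset L'$. By Lemma~\ref{lem:lattices} and Proposition~\ref{prop:coordinate}, the maximal members of $\mathcal J$ are coordinate subspaces of $L/tL$ for one basis. Hence $\chi(\mathcal J)=\len L^-$.
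\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apartment}]
Lift a basis of $L/L^-$ for one $L$ in each class. This gives $d$ vectors. By induction on the tight lattices contained in $L_0$ but not in $tL_0$, multiples of these vectors generate any tight $L_0$ modulo $tL_0$. By Nakayama's lemma they generate $L_0$.
\end{proof}

The next argument bounds the tangent space by counting generators of a quiver representation. Compare the simple points of \cite{Oss} and the projective representations of \cite{HZ}.

\begin{proposition}\label{prop:light}
If $|b|\le d+1$, then $(X_b,B_b)$ is toroidal.
\end{proposition}

\begin{proof}
Let $Q$ be a vertex of $\cG$ and $V=F_Q$. Let $I_Q$ be the sum of the subspaces $V_{\eta_e}=\delta_{\eta_e}(0)F_{Q'}$ over the edges $e=(Q,Q')$. We claim that $I_Q$ contains every tight $V_\eta\ne V$.

We have $V_\eta=\bigoplus_C(V\cap\kk^C)$, where $C$ runs over the connected components of $M_{u_Q}/\eta$. The face $P$ of $Q$ that maximizes $x(\eta)$ meets $W$, so the facets of $Q$ containing $P$ are edges $e$ of $\cG$. Their sets $\eta_e$ are unions of components of the matroid of $P$. The function $x(C^c)$ attains its maximum over $Q$ along $P$. So $e_{C^c}$ is, modulo $\one$, a nonnegative combination of these $e_{\eta_e}$. Thus some $\eta_e$ does not contain $C$, and is then disjoint from $C$. This gives $V\cap\kk^C\subset V_{\eta_e}$, as claimed.

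Choose vectors that span each $F_Q$ modulo $I_Q$. By the claim and Proposition~\ref{prop:count}, $d$ vectors suffice in total. Along a closed walk in $\cG$, a positive combination of the $e_{\eta_e}$ is a multiple of $\one$, so the product of the $\delta_{\eta_e}(0)$ is zero. The product along any long walk is therefore zero. It follows that the images of the chosen vectors along walks span every $F_Q$.

A tangent vector to $\Omega_0$ at $o$ is a family of maps $F_Q\to\kk^n/F_Q$ that commute with the $\delta_{\eta_e}(0)$. It is determined by its values on the chosen vectors, so $\dim T_o\Omega_0\le d(n-d)$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

We use the following result of Esnault and Viehweg \cite[Theorem~6.2]{EV}. Let $Y$ be a smooth projective variety in characteristic $0$, and let $D=\sum D_j$ be a simple normal crossings divisor with affine complement. Let $\mathcal L$ be a line bundle with $\mathcal L^m\cong\cO(\sum\alpha_jD_j)$ and $0<\alpha_j<m$ for all $j$. Then
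\begin{equation}\label{eq:EV}
H^q(Y,\Omega_Y^p(\log D)\otimes\mathcal L^{-1})=0\qquad\text{for } p+q>\dim Y.
\end{equation}
Throughout this section $a\in\Delta$ is generic, and $g(\eta)=\lfloor\rho(\eta)-a(\eta)\rfloor$. Flats are proper and nonempty.

\begin{proposition}\label{prop:local}
Let $V$ have no loops or coloops, and suppose $g(\eta)\ge-1$ for all flats. For each cyclic flat $\eta$, let a coset $\varphi_\eta+T(\eta,g(\eta))$ in $T$ be given. If the cosets along every chain of cyclic flats have a common point, then all the cosets have a common point.
\end{proposition}

\begin{proof}
For any flat $\eta$, let $\eta'$ be the union of its circuits, and set $\varphi_\eta=\varphi_{\eta'}$, with $\varphi_\emptyset=0$. We have $J_\eta=J_{\eta'}$ and $V_\eta\subset V_{\eta'}$. Also $g(\eta)\ge g(\eta')$, because $a_i<1$. So the coset for $\eta$ contains the one for $\eta'$, and it is all of $T$ if $\eta'=\emptyset$. The hypothesis therefore holds for all chains of flats.

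Let $\pi:Y\to\PP(V)$ be the maximal wonderful model of the arrangement \cite{DP}. Its boundary $D$ has one component $D_\eta$ for each flat, and components meet exactly when their flats form a chain. We have $\operatorname{div}(f_i)=\sum_{\eta\ni i}D_\eta$, and $D_\eta$ has discrepancy $\rho(\eta)-1$. Hence
\[
K_Y+D\sim_\QQ\sum(\rho(\eta)-a(\eta))D_\eta.
\]
Set $D'=\sum g(\eta)D_\eta$. Since $a$ is generic, \eqref{eq:EV} applies to $\mathcal L=\cO(K_Y+D-D')$. Taking $p=d-1$ and $p=d-2$ gives
\[
H^1(\cO(D'))=H^2(\cO(D'))=H^2(T_Y(-\log D)(D'))=0.
\]

Let $\cI$ be the image of the map $\cO_Y^n\to(\kk^n/V)\otimes\pi^*\cO(1)$ that sends $e_i$ to $e_i\otimes f_i$. The forms $d\log(f_i/f_j)$ generate $\Omega^1_Y(\log D)$, so $T_Y(-\log D)$ is a subbundle of $\cO_Y^n/\cO_Y\one$. Its preimage in $\cO_Y^n$ agrees with the kernel of our map away from $D$. Both are saturated, so they agree everywhere. Thus $\cI$ is locally free, and the vanishing above gives $H^1(Y,\cI(D'))=0$.

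We view $T$ as the space of global sections of $(\kk^n/V)\otimes\cO(1)$. Let $\cO_\eta$ be the local ring at the generic point of $D_\eta$, with uniformizer $s$. After trivializing $\pi^*\cO(1)$, the stalk of $\cI$ there is
\[
J_\eta\otimes\cO_\eta+(\kk^n/V)\otimes s\cO_\eta.
\]
A nonzero linear form has order $1$ along $D_\eta$ if it kills $V_\eta$, and order $0$ otherwise. So $\varphi\in T$ lies in the stalk of $\cI(D')$ if and only if $\varphi\in T(\eta,g(\eta))$.

For $y\in Y$, let $\varphi_y\in T$ be a common point of the cosets of the $D_\eta$ through $y$. Let $Y_y$ be the complement of the other components of $D$. On $Y_y\cap Y_{y'}$, the difference $\varphi_y-\varphi_{y'}$ is a section of $\cI(D')$, since this holds in codimension one. This cocycle is a coboundary. So there is a rational section $\varphi$ such that $\varphi-\varphi_y$ is a section of $\cI(D')$ on each $Y_y$. Flats of rank one have $g(\eta)\le0$, so $\varphi$ has no poles on $\PP(V)$. Therefore $\varphi\in T$, and it lies in every coset.
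\end{proof}

A \emph{compatible family} on $\Sigma\subset\Gamma$ consists of cosets $\sB_u$ of $\Lambda_u$ in $\Hom_K(F,K^n/F)$, for $u\in\Sigma$, such that $\sB_u$ meets $\sB_v$ whenever $u$ and $v$ are adjacent. Set
\[
\Gamma^a=\{u\in\Gamma\mid a(\eta)<\rho_u(\eta)+1\text{ for all }\eta\}.
\]

\begin{theorem}\label{thm:helly}
If $\Gamma^a=\Gamma$ or $d=3$, then every compatible family on $\Gamma^a$ has a common point.
\end{theorem}

\begin{proof}
Order $\Gamma^a$ by increasing value of $\Psi(u)=\max_\beta(u(\beta)-w_\beta)-\langle a,u\rangle$. We have
\[
\Psi(u+e_\eta)-\Psi(u)=\rho_u(\eta)-a(\eta).
\]
If $u$ and a neighbor $u+e_\eta$ both lie in $\Gamma^a$, this difference lies in $(-1,1)$. So $g(\eta)=-1$ if the neighbor comes earlier than $u$, and $g(\eta)=0$ if it comes later.

In this order, we shrink each $\sB_u$ to a coset of $t\Lambda_u$, in such a way that the current cosets at adjacent points always meet. When we reach $u$, translate so that $\sB_u=\Lambda_u$, and take $V=F_u$. The possible choices are the points of $T=\Lambda_u/t\Lambda_u$. By \eqref{eq:images}, the choices that meet the current coset at a neighbor $u+e_\eta\in\Gamma^a$ form a coset of $T(\eta,g(\eta))$.

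For a chain of such $\eta$, the matroids $M_u$ and $M_{u+e_\eta}$ have a common basis. In its chart the current cosets are products of discs in $K$, by \eqref{eq:diagonal}. They meet pairwise, so they have a common point. If $\Gamma^a=\Gamma$, Proposition~\ref{prop:local} now provides the required choice.

If $d=3$, we must also assign cosets to the cyclic flats $\eta$ with $u+e_\eta\notin\Gamma^a$. Here $\Gamma^a$ consists of the points all of whose parallel classes have $a$-weight less than $2$. By \eqref{eq:minors} there are two cases.
\begin{enumerate}
\item The flat $\eta$ has rank $2$ and $a(\eta)<1$. Then $g(\eta)=1$, and the coset is $T$.
\item The flat $\eta$ has rank $1$, and $a(\zeta\setminus\eta)>2$ for a rank $2$ flat $\zeta\supset\eta$. Then $\zeta\setminus\eta$ is not a single parallel class, so $\zeta$ is cyclic, and $u+e_\zeta\in\Gamma^a$. Every other rank $2$ flat containing $\eta$ has $g=1$. We take $\varphi_\eta=\varphi_\zeta$.
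\end{enumerate}
The chain condition still holds, so Proposition~\ref{prop:local} applies again.

After one round we have a compatible family for the lattices $t\Lambda_u$. We rescale and repeat. Since $R$ is complete, the cosets at $u$ shrink to a point of $\sB_u$, and adjacent classes give the same point. It remains to see that $\Gamma^a$ is connected. Exactly one class has $a\in P_u$. Any other $u\in\Gamma^a$ has a cyclic flat with $g(\eta)=-1$. This falls under neither case above, so it gives an earlier neighbor in $\Gamma^a$.
\end{proof}

\section{Smoothness of initial degenerations and the rank three case}\label{sec:smooth}

We first relate compatible families to the tangent space in Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:tangent}
Let $W$ be a window. If every compatible family on $\Gamma_W$ has a common point, then $\dim T_o\Omega_0\le N$.
\end{lemma}

\begin{proof}
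Represent a tangent vector by elements $\varphi_Q\in\Lambda_Q$. By \eqref{eq:diagonal} and \eqref{eq:link}, the cosets $\sB_Q=t^{-1}\varphi_Q+\Lambda_Q$ meet along the edges of $\cG$. We extend them to $\Gamma_W$.

Let $P$ be a cell that meets $W$. The edge graph of $P^*$ is a subgraph of $\cG$. In the chart of a basis of $P$, each $\sB_Q$ with $Q\supset P$ is a product of discs whose exponents are linear in $u_Q$. For a given coordinate, fix a vertex of $P^*$ with the largest exponent. Every vertex is joined to it by an edge path along which the exponent does not decrease, and the discs along such a path are nested. Hence the $\sB_Q$ with $Q\supset P$ have a common point $\varphi_P$. It is unique modulo $\bigcap_{Q\supset P}\Lambda_Q$, which lies in $\Lambda_u$ for every integral $u\in P^*$.

For $u\in\Gamma_W$, set $\sB_u=\varphi_{P_u}+\Lambda_u$. If $u,v\in\Gamma_W$ are adjacent, then $P=P_u\cap P_v$ meets $W$, by Lemma~\ref{lem:lattices} applied to $F$ or $F^\perp$. So $\varphi_P\in\sB_u\cap\sB_v$, and the family is compatible. If $\varphi$ is a common point, then $t\varphi$ lies in $\bigcap\Lambda_Q$ and induces our tangent vector. As $\bigcap\Lambda_Q$ is free of rank $N$, the bound follows.
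\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
We may assume that $w$ is rational and $a$ is generic. A closed point $x$ of $\inw_w\Gr_0(d,n)$ is the vector of leading coefficients of a point with valuation $w$ over the Puiseux series \cite{Pay}. After rescaling $t$ and $w$, this is a point $F$ over $K$.

Take $W=\Delta^\circ$. The limit $\Gr_w$ embeds in the product of the thin Schubert cells of the maximal cells, and it satisfies \eqref{eq:link} with $t_e=0$. So it is a subscheme of $\Omega_0$, and $\psi_w(x)=o$. By hypothesis $\Gamma^a=\Gamma$. Theorem~\ref{thm:helly} and Lemma~\ref{lem:tangent} give $\dim T_o\Gr_w\le N$. But $\psi_w$ is a closed immersion of a scheme of pure dimension $N$. So both schemes are smooth at $x$, and they agree near it.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $d=3$. If $W$ is a lower window, or if $n\le7$, then every compatible family on $\Gamma_W$ extends to $\Gamma$.
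\end{lemma}

\begin{proof}
Attach to $u$ the lattice $F^\perp\cap E_{-u}$ if $W$ is a lower window, and $L_u$ otherwise. Two classes are adjacent when their lattices can be scaled so that $L\subsetneq L'\subsetneq t^{-1}L$. Call $\Sigma\subset\Gamma$ \emph{closed} if its lattices, with all their scalings, are closed under intersection. By Lemma~\ref{lem:lattices}, $\Gamma_W$ and $\Gamma$ are closed. It suffices to extend a compatible family from a nonempty closed $\Sigma\ne\Gamma$ to a larger closed set.

On $\Gamma\setminus\Sigma$, declare $[L\cap L']\preceq[L]$ for $[L']\in\Sigma$. This relation is reflexive and transitive. It is also antisymmetric, because $L\cap L'=t^jL$ with $j\ge1$ forces $L'=t^jL$. Let $v=[L]$ be minimal, so that $\Sigma\cup\{v\}$ is closed. Let $u$ be the class of the smallest lattice of $\Sigma$ that contains $L$. If $v$ has no neighbors in $\Sigma$, choose $\sB_v$ arbitrarily. Otherwise $u$ is one of them, and the others are adjacent to $u$.

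Write $v=u+e_\eta$. The other neighbors are $u+e_\zeta$, for certain cyclic flats $\zeta$ of $M_u$ nested with $\eta$. We claim that their spaces $\nn_\zeta$ are linearly independent. If $\eta$ has rank $2$, the $\zeta$ are disjoint parallel classes, and the claim is clear. If $\eta$ has rank $1$, the $\zeta$ have rank $2$, and the $(F_u)_\zeta$ are distinct one-dimensional spaces. So it is enough to show that there are at most two $\zeta$. For a lower window, two of them would give
\[
v=\min(u+e_\zeta,u+e_{\zeta'})\in\Sigma,
\]
which is false. For $n\le7$, note that $\eta$ and the disjoint sets $\zeta\setminus\eta$ each have at least two elements. This proves the claim.

Translate so that $\sB_u=\Lambda_u$. By \eqref{eq:images}, each $\sB_u\cap\sB_{u+e_\zeta}$ is the preimage of a coset of $T(\zeta,0)=\nn_\zeta^\perp$. By the claim these have a common point $\varphi$. Set $\sB_v=\varphi+\Lambda_v$.
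\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:light} and duality, it remains to treat three kinds of window $W\subset\Delta(3,n)$:
\begin{enumerate}
\item upper windows with $n=7$;
\item lower windows with $n\le8$;
\item lower windows $\{c_i<x_i<1\}$ with $c_i\geq 0$ and $|c|\ge\frac32$.
\end{enumerate}
It suffices to find a generic $a$ with $\Gamma_W\subset\Gamma^a$. Indeed, a compatible family on $\Gamma_W$ then extends to $\Gamma^a$ by Lemma~\ref{lem:extend}, and has a common point by Theorem~\ref{thm:helly}. Lemma~\ref{lem:tangent} and Proposition~\ref{prop:criterion} complete the proof.

So we need $a(\eta^c)>1$ for every parallel class $\eta$ of $M_u$, $u\in\Gamma_W$. This condition is open, so any $a\in\Delta$ satisfying it can be made generic. Since $M_u$ has no coloops, $|\eta^c|\ge3$. For $n\le8$ we may therefore take $a=\frac3n\one$.

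In case (3) we have $c(\eta)<1$. Set $c'=3c/|c|\le2c$, so that $c'(\eta^c)>1$. If all $c_i'\le1$, take $a=c'$. Otherwise $\sum\min(c'_i,1)<3$, and we choose $a\in\Delta$ with all $a_i>0$ and $a_i\ge\min(c_i',1)$. Then either $a\ge c'$ on $\eta^c$, or $\eta^c$ contains an index with $a_i=1$. In both cases $a(\eta^c)>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
This weight has $|b|=d+\frac32$, and the dual window $W=\{\frac3{2n}<x_i<1\}\subset\Delta(3,n)$ is $S_n$-invariant. View $f_1,\ldots,f_n$ as points of $\PP^2$. The condition $W\subset Q_V$ excludes loops and coincident points. For a line through $m\ge3$ points, the supremum of the corresponding sum of coordinates on $W$ is $3-\frac{3(n-m)}{2n}$. This is at most $2$ exactly when $m\le n/3$.
\end{proof}

\section{Behavior for higher weights}\label{sec:higher}

We prove Theorem~\ref{thm:main}(2) by finding boundary divisors that meet in excess dimension, as Keel and Tevelev do for $b=\one$ \cite{KT}. Let $V$ be connected, with $0$ tight. We call $(V,b)$ \emph{obstructed} if the following hold.
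\begin{enumerate}
\item The tight subspaces other than $0$ and $V$ are $V_{\eta_1},\ldots,V_{\eta_r}$, where $r\ge3$ and the $\eta_j$ are flats of rank $d-1$.
\item The kernel of $\bigoplus\nn_{\eta_j}\to V\otimes V^\perp$ is spanned by one vector $(\xi_j)$, and all $\xi_j\ne0$.
\item The locus $Z\subset\Gr(d,n)$ where every $\eta_j$ has rank less than $d$ has codimension less than $\sum\dim\nn_{\eta_j}$ at $V$.
\end{enumerate}

\begin{lemma}\label{lem:obstructed}
If $(V,b)$ is obstructed, then $(X_b,B_b)$ is not log canonical at some smooth point of $X_b$.
\end{lemma}

\begin{proof}
Choose $F\in\Gr_0(d,n)(K)$ with $F_0=V$ whose first order term $\varphi\in T$ is general. By Lemma~\ref{lem:lattices}, the neighbors of $0$ in $\Gamma_{W_b}$ are the $e_{\eta_j}$.

In $F_{e_{\eta_j}}$, the hyperplanes in $\eta_j^c$ coincide. Regard them as the hyperplane at infinity. The hyperplanes in $\eta_j$ are then general translates of the arrangement in $V/V_{\eta_j}$. So a nonempty cyclic flat has the form $\eta_j^c\cup\zeta$, for a flat $\zeta\subset\eta_j$ of $V$. If it is proper and its subspace is tight, then $V_\zeta$ is tight, so $\zeta=\emptyset$. Thus $0$ is the only neighbor of $e_{\eta_j}$ in $\Gamma_{W_b}$. A point whose cell is not maximal has at least two neighbors, so each $P_{e_{\eta_j}}$ is maximal. Hence $\cG$ is a star with $r$ edges of length $1$, and $A=\mathbb A^r$.

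Put $m_j=\dim\nn_{\eta_j}$. By \eqref{eq:link}, $\Omega$ is defined near $o$ in $\mathbb A^r\times\Gr(d,n)\times\prod\mathbb A^{m_j}$ by the vector equations
\[
z_j=t_jy_j,\qquad j=1,\ldots,r.
\]
Here $z_j$ consists of local equations for $\rho(\eta_j)<d$, whose differentials form a basis of $\nn_{\eta_j}$, and $y_j(o)=dz_j(\varphi)$. As $\varphi$ is general, all $\xi_j(\varphi)\ne0$. By (2), $\Omega$ is smooth of dimension $N+r$ at $o$, and the only relation among the $dt_j$ there is $\sum\xi_j(\varphi)dt_j=0$.

So the $r$ divisors $t_j=0$ are smooth and distinct, and the first $r-1$ meet transversally. By (3), the intersection $Z\times\prod\mathbb A^{m_j}$ of all $r$ has dimension at least $N+1$. Near $o$ it therefore equals the intersection of the first $r-1$. Blowing it up gives a divisor of log discrepancy $(r-1)-r<0$. Now apply Lemma~\ref{lem:chart}.
\end{proof}

Let $p_j$ span $V_{\eta_j}$. An element of the kernel in (2) is a collection of relations $\sum_{i\in\eta_j}c_{ji}f_i=0$ such that $\sum_jc_{ji}p_j=0$ for every $i$. In the examples below, $\epsilon>0$ is small.

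\begin{example}\label{ex:38}
Let $(d,n)=(3,8)$. Take two coincident lines of weight $\frac12$ and three points $p_j$ on them. Through each $p_j$ draw two general lines of weight $\frac12+\epsilon$. Then $|b|=4+6\epsilon$, and $0$ is tight. The proper nonempty cyclic flats are the double line and the three points. The double line has weight $1$ and is not tight. The points have weight $2+2\epsilon$ and are tight.

Each of the six lines contains only one $p_j$, so its coefficients $c_{ji}$ vanish. The kernel in (2) thus comes from the single relation among $p_1,p_2,p_3$. These configurations have codimension $2+3=5$, whereas $\sum m_j=6$. So $(V,b)$ is obstructed.
\end{example}

\begin{example}\label{ex:48}
Let $(d,n)=(4,8)$. Take two coincident planes of weight $\frac12$ and four general points $p_j$ on them. Through each pair of points take a general plane of weight $\frac23+\epsilon$. Then $|b|=5+6\epsilon$, and $0$ is tight. The proper nonempty cyclic flats are the double plane, which is not tight, and the four points, which have weight $3+3\epsilon$ and are tight.

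Each of the six planes contains only two $p_j$, so the kernel comes from the single relation among the four points. These configurations have codimension at most $3+4=7$, whereas $\sum m_j=8$. So $(V,b)$ is obstructed.
\end{example}

\begin{example}\label{ex:69}
Let $(d,n)=(6,9)$, and let $V^\perp$ be a general Pappus configuration, as in \cite{KT} and \cite[Example~8.2]{Cor}. Take $b_i=\frac56+\epsilon$, so $|b|=\frac{15}2+9\epsilon$, and $0$ is tight. The proper nonempty cyclic flats are the complements of the nine lines. They are circuits of rank $5$ and weight $5+6\epsilon$, and they are tight.

By Pappus's theorem $Z$ has codimension at most $8$, whereas $\sum m_j=9$. In particular the kernel in (2) is nonzero. By duality, an element of this kernel gives, at each point of the configuration, a linear relation among the three lines through it. A proper nonempty set of the nine lines passes through some point exactly once or twice, so it cannot be the support of such an element. This gives (2), so $(V,b)$ is obstructed.
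\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Two operations preserve obstructed pairs. The first adds a general hyperplane of weight $\epsilon$. It lies in no proper cyclic flat, so (1)--(3) are unaffected.

The second replaces $(d,n)$ by $(d+1,n+1)$ and $|b|$ by $|b|+1$. On $V\oplus\kk$, with last coordinate $s$, take the forms $f_i+\lambda_is$ with $\lambda_i$ general, and give $f_{n+1}=s$ weight $1$. Flats that omit $n+1$ are independent. The other flats are the $\zeta\cup\{n+1\}$ for flats $\zeta$ of $V$, and both their rank and their weight go up by $1$. Since an independent set has weight at most its rank, $0$ remains tight, and (1) holds for the flats $\eta_j\cup\{n+1\}$. Relations on $\eta_j\cup\{n+1\}$ correspond bijectively to relations on $\eta_j$, which gives (2). The new locus $Z$ is the preimage of the old one under restriction to the last hyperplane. This map is smooth, which gives (3).

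Starting from Examples~\ref{ex:38} and~\ref{ex:48}, these operations reach every $(d,n)\ne(3,7)$ with $d\ge3$ and $n\ge d+4$, with $|b|$ arbitrarily close to $d+1$. Starting from Example~\ref{ex:69}, the second reaches every $(d,d+3)$ with $d\ge6$, with $|b|$ arbitrarily close to $d+\frac32$. Lemma~\ref{lem:obstructed} completes the proof.
\end{proof}

\end{document}
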